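# A short proof of the expressivity theorem for Boolean dependence logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebbing, Hella, Lohmann and Virtema proved that Boolean dependence logic is as expressive as dependence logic, that three of its fragments coincide with three logics of partially ordered connectives, and that these fragments form a strict hierarchy. We give a short, self-contained proof of all three results. Each dependence atom is read as an existentially quantified relation. The condition defining the bounded fragment then allows this quantifier to be moved inward by a classical exchange rule. No team-semantic normal form is needed. The separations need neither a zero-one law nor a game for partially ordered connectives.

## 1. Definitions and statement

Structures are relational and nonempty, and may be infinite. First-order variables $x,y,\dots$ range over the domain $A$, and Boolean variables $\alpha,\beta,\dots$ over $\{\bot,\top\}$. The *literals* are $x=y$, $R(\bar x)$, $\alpha$ and their negations. Formulas with $\to$ or $\leftrightarrow$ abbreviate their negation normal forms.

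**Dependence logics.** Boolean dependence logic, BD, is built from literals and *dependence atoms* ${=}(\bar x,\alpha)$ using $\wedge,\vee,\forall x,\exists x,\exists\alpha$. Dependence logic, D, has no Boolean variables and has atoms ${=}(\bar x,y)$ instead [9]. A *team* $X$ is a set of assignments with a common domain. In a fixed structure, $X$ satisfies

- a literal if every $s\in X$ does;
- ${=}(\bar x,\xi)$ if members of $X$ that agree on $\bar x$ agree on $\xi$;
- $\psi\wedge\chi$ if it satisfies both conjuncts;
- $\psi\vee\chi$ if $X=Y\cup Z$ for some $Y\models\psi$ and $Z\models\chi$;
- $\forall x\,\psi$ if $\{s(a/x):s\in X,\ a\in A\}\models\psi$;
- $\exists\xi\,\psi$ if $\{s(F(s)/\xi):s\in X\}\models\psi$ for some function $F$ from $X$ to the range of $\xi$.

Here $\xi$ is a variable of either sort. A sentence is true if $\{\emptyset\}$ satisfies it.

As in the proof in [1], bound variables are kept distinct from each other and from free variables. Section 6 explains why this convention is necessary. The three fragments of BD are as follows; $\exists x$ always denotes a first-order quantifier.

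- **BBD** (bounded): if ${=}(\bar y,\alpha)$ lies in the scope of $\exists x$, then $\bar y$ contains $x$ and every first-order variable quantified above that $\exists x$.
- **RBD** (restricted): no dependence atom lies in the scope of any $\exists x$.
- **∀-BD** (universal): no $\exists x$ occurs.

**Partially ordered connectives** [2, 7]. We use the formulation of [1]. A connective $C$ is a nonempty list of *rows* $(\bar x_1,\alpha_1),\dots,(\bar x_m,\alpha_m)$ with distinct $\alpha_i$. The tuples $\bar x_i$ may overlap or be empty. If $\bar x$ lists the variables occurring in them, then $C\theta$ means, classically,
$$
\exists f_1\dots\exists f_m\ \forall\bar x\ \ \theta\big[f_1(\bar x_1)/\alpha_1,\dots,f_m(\bar x_m)/\alpha_m\big],\tag{1}
$$
where the $f_i$ range over Boolean-valued functions.

FO(POC) is the closure of the literals under first-order operations and these connectives. FO(POC⁺) allows only positive occurrences of the connectives. POC[FO] and POC[QF] consist of the formulas $C\theta$ with $\theta$ first-order and quantifier-free, respectively; $\theta$ may contain Boolean literals.

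The symbols $\le$, $\equiv$, $<$ compare the expressive power of sentences.

**Theorem** (Ebbing, Hella, Lohmann and Virtema [1]).

**(a)** BBD ≡ FO(POC⁺), RBD ≡ POC[FO], and ∀-BD ≡ POC[QF].

**(b)** BD ≡ D.

**(c)** ∀-BD < RBD < BBD < BD, and BD ≰ FO(POC).

The equivalences hold over all structures. The separations hold already over finite structures.

### The previous proof, and what is new

The only earlier proof I know is that of [1], whose numbering I quote from the arXiv version. Most of its work goes into (a). A first rewriting procedure produces a "Q-normal form" (Proposition 5.6). A second, justified through a notion of successful evaluation, produces a "dependence normal form" (Proposition 5.11, whose proof the authors call "quite long and technical"). An induction over teams then verifies the translation (Theorem 6.2).

Part (b) is derived there from Väänänen's normal form theorem. Part (c) uses an Ehrenfeucht–Fraïssé game for connectives and two theorems of Hella, Sevenster and Tulenheimo [5]: the characterization of POC[QF] as strict NP, and the zero-one law for FO(POC).

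The proof below uses none of these tools. Its new features are these.

- **For (a),** one elementary induction eliminates teams at the outset. After that we only move quantifiers in classical logic. The same lemma on moving quantifiers serves both directions. This is the main simplification.
- **For (b),** the coding from [1] is applied to each atom in place, so no normal form is needed.
- **For (c),** all separations come from restricting the functions in (1) to a substructure.

The only background used is classical prenexing and Skolemization and, once, the ordinary first-order Ehrenfeucht–Fraïssé game.

The individual devices are classical. Lemma 1 is a variant of the translation of team semantics into existential second-order logic [6, 9]. Lemma 2 rests on the usual second-order choice rule. Lemma 3 is akin to the second-order descriptions of connectives in [5, 8].

## 2. Three lemmas

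Let $\varphi$ be a BD-formula, and list its occurrences of dependence atoms as $\delta_i={=}(\bar x_i,\alpha_i)$, for $1\le i\le k$. Take a fresh relation variable $S_i$ for each occurrence. Obtain $\varphi^\circ$ from $\varphi$ by replacing each $\delta_i$ with
$$\alpha_i\leftrightarrow S_i(\bar x_i).$$
The formula $\varphi^\circ$, and every formula made from it below, is read classically.

**Lemma 1 (eliminating teams).** *$X\models\varphi$ if and only if there are relations $\bar S$ such that every $s\in X$ satisfies $\varphi^\circ$. In particular, a sentence $\varphi$ is equivalent to $\exists\bar S\,\varphi^\circ$.*

*Proof.* Use induction on $\varphi$. Literals and $\forall x$ are immediate.

The atom ${=}(\bar x,\alpha)$ holds in $X$ exactly when $s(\bar x)\mapsto s(\alpha)$, for $s\in X$, is a well-defined partial function. Equivalently, it extends to the characteristic function of a relation.

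The two sides of a conjunction or disjunction use disjoint sets of relation variables, so their witnessing relations can be combined. Conversely, given $\bar S$, keep $X$ for both conjuncts, or split $X$ according to which disjunct each assignment satisfies.

For $\exists\xi$ and fixed $\bar S$, choosing a witness for each $s\in X$ is the same as choosing the function $F$. ∎

**Lemma 2 (placing the quantifiers).** *Let $\varphi$ be a BD-sentence. For each $i$, choose a subformula occurrence $\psi_i$ containing $\delta_i$ such that every variable universally quantified above $\psi_i$ occurs in $\bar x_i$. Then $\varphi$ is equivalent to the sentence obtained from $\varphi^\circ$ by writing each $\exists S_i$ directly in front of $\psi_i^\circ$.*

*Proof.* Start with $\exists\bar S\,\varphi^\circ$ and move each $\exists S_i$ down the syntax tree to its destination. It commutes with existential quantifiers of every sort. At $\wedge$ or $\vee$, it passes to the one side in which $S_i$ occurs. At $\forall x$ we need
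$$\exists S_i\,\forall x\,\chi\ \equiv\ \forall x\,\exists S_i\,\chi .$$

Left to right is trivial. For the converse, fix the free variables, and for each $a\in A$ choose a relation $S^a$ witnessing $\chi$ at $x=a$. By hypothesis $x$ is an entry of $\bar x_i$, say the $j$th. Since $S_i$ occurs only as $S_i(\bar x_i)$ and $x$ is not requantified, the truth of $\chi$ at $x=a$ depends only on the tuples of $S_i$ whose $j$th entry is $a$. Hence
$$S_i=\bigcup_{a\in A}\{\bar b\in S^a: b_j=a\}$$
works for all $a$ at once. ∎

**Lemma 3 (reading off a connective).** *Let $\psi$ be built using $\wedge,\vee,\forall x,\exists\alpha$ from formulas $\alpha_i\leftrightarrow S_i(\bar x_i)$, one for each $S_i$ in $\bar S$, and from some FO(POC⁺)-formulas not containing $\bar S$, called leaves. Then $\exists\bar S\,\psi$ is equivalent to a formula $C\theta$ with no new free variables, where $\theta$ is built from the leaves and Boolean literals using $\wedge$ and $\vee$.*

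*Proof.* Leave the leaves intact and pull the other quantifiers of $\psi$ to the front. This gives $\exists\bar S\,Q\,\theta_0$, where $Q$ is a string of quantifiers $\forall z$ and $\exists\alpha$. Let $\bar z$ list the universal variables of $Q$. Give $C$ the following rows, with $\beta_i$ and $\gamma$ fresh:

- for each $\exists\alpha$ in $Q$, the row $(\bar z_\alpha,\alpha)$, where $\bar z_\alpha$ lists the universal variables preceding it in $Q$;
- for each $S_i$, the row $(\bar z_i,\beta_i)$, where $\bar z_i$ lists the variables of $\bar x_i$ that belong to $\bar z$;
- the row $(\bar z,\gamma)$, which just ensures that $C$ binds all of $\bar z$.

Let $\theta$ be $\theta_0$ with each $S_i(\bar x_i)$ replaced by $\beta_i$.

Fix values for the free variables. The entries of $\bar x_i$ outside $\bar z$ are then constant, so choosing the relevant values of $S_i$ amounts to choosing a Boolean function of $\bar z_i$. The rows of the first kind supply Skolem functions for $Q$. Thus formula (1) for $C\theta$ is equivalent to $\exists\bar S\,Q\,\theta_0$. ∎

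## 3. Proof of (a)

**∀-BD ≤ POC[QF].** By Lemma 1, $\varphi$ is equivalent to $\exists\bar S\,\varphi^\circ$. Apply Lemma 3 with the literals of $\varphi$ as leaves.

**RBD ≤ POC[FO].** Do the same, but also treat the maximal subformulas $\exists x\,\chi$ as leaves. These contain no dependence atoms. They become first-order when each $\exists\alpha\,\eta$ inside them is expanded to $\eta[\top/\alpha]\vee\eta[\bot/\alpha]$, with $\top$ and $\bot$ written as $x=x$ and $x\ne x$.

**BBD ≤ FO(POC⁺).** Place each $\exists S_i$ directly after the nearest $\exists x$ above $\delta_i$, or at the front of the sentence if there is none. Boundedness guarantees the hypothesis of Lemma 2, so the result is equivalent to $\varphi$.

Now the whole sentence, and the scope of each $\exists x$, has the form $\exists\bar S\,\psi$, with $\bar S$ possibly empty. Here $\psi$ is built using $\wedge,\vee,\forall z,\exists\alpha$ from literals, the formulas $\alpha_i\leftrightarrow S_i(\bar x_i)$ for $S_i$ in $\bar S$, and formulas $\exists y\,\chi$ without free relation variables. Apply Lemma 3 to these scopes from the inside out, and finally to the whole sentence. The result is in FO(POC⁺).

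**The converses.** Given an FO(POC⁺)-sentence, replace every subformula $C\theta$, with $C$ as in (1), by
$$\forall\bar x\,\exists\bar\alpha\,\Big(\bigwedge_i{=}(\bar v\bar x_i,\alpha_i)\wedge\theta\Big).$$
Here $\bar v$ lists the first-order variables bound above $C$, whether by quantifiers or by connectives.

Any $\exists x$ above one of these atoms was above $C$, so the resulting sentence is in BBD. It is in RBD if we started in POC[FO], and in ∀-BD if we started in POC[QF].

By Lemma 2, it is equivalent to the classical sentence obtained by instead replacing every $C\theta$ with
$$\exists\bar S\,\forall\bar x\,\exists\bar\alpha\,\Big(\bigwedge_i\big(\alpha_i\leftrightarrow S_i(\bar v\bar x_i)\big)\wedge\theta\Big).$$
For fixed $\bar v$ this is the definition (1) of $C\theta$, with $f_i$ the characteristic function of $S_i(\bar v,\cdot)$. ∎

The proof gives slightly more than (a). Lemma 2 concerns only universal variables. So the expressive power of BBD is unchanged if its atoms are required to contain only the variables *universally* quantified above an enclosing $\exists x$.

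## 4. Proof of (b)

Both codings are essentially those of [1].

**D ≤ BD.** Replace each atom ${=}(\bar x,y)$ by
$$\forall z\,\exists\alpha\,\big({=}(\bar xz,\alpha)\wedge(\alpha\leftrightarrow z=y)\big),$$
with $z$ and $\alpha$ fresh. The second conjunct forces $\alpha$ to be the truth value of $z=y$. The first then says that assignments agreeing on $\bar x$ agree, for every $a\in A$, on whether $y=a$. So this formula holds in exactly the same teams as the atom.

**BD ≤ D.** Given a sentence $\varphi$, take fresh variables $u$, $v$ and $y_\alpha$, one for each Boolean variable $\alpha$. Form $\varphi^*$ by replacing

- the literals $\alpha$ and $\neg\alpha$ with $y_\alpha=u$ and $y_\alpha=v$;
- ${=}(\bar x,\alpha)$ with ${=}(\bar x,y_\alpha)$;
- $\exists\alpha\,\psi$ with $\exists y_\alpha((y_\alpha=u\vee y_\alpha=v)\wedge\psi)$.

In the sentence $\exists u\exists v(u\ne v\wedge\varphi^*)$, the variables $u,v$ receive two distinct constant values. Identifying these with $\top,\bot$ makes the semantic clauses for $\varphi^*$ and $\varphi$ the same. This handles structures with at least two elements.

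On one-element structures, each $\exists S_i$ in Lemma 1 is just a Boolean quantifier. Expanding all Boolean quantifiers gives a first-order sentence $\varphi_1$ equivalent to $\varphi$ on those structures. Disjunction of sentences has its classical meaning, because the empty team satisfies every formula. Hence $\varphi$ is equivalent on all structures to
$$\exists u\exists v(u\ne v\wedge\varphi^*)\ \vee\ \big((\forall w\forall w'\,w=w')\wedge\varphi_1\big).\qquad∎$$

## 5. Proof of (c)

The inclusions are syntactic. For strictness we use (a) and the following observation, which is proved by restricting the functions in (1) to $B$.

> **(R)** Let $\mathfrak B$ be a substructure of $\mathfrak A$. Suppose $\theta$ has the same truth value in both under every assignment over $B$. Then $\mathfrak A,s\models C\theta$ implies $\mathfrak B,s\models C\theta$, for every assignment $s$ over $B$.

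The hypothesis always holds when $\theta$ is quantifier-free.

**∀-BD < RBD.** By (R), POC[QF]-sentences are preserved under substructures. The RBD-sentence $\exists x\exists y\,x\neq y$ is not.

**RBD < BBD.** We use disconnectedness and the pair of graphs from [1]; see also [4]. Let $C_0$ have rows $(x,\alpha)$ and $(y,\beta)$. The FO(POC⁺)-sentence
$$\exists u\exists v\,C_0\Big(\big((x=y\vee Exy)\to(\alpha\leftrightarrow\beta)\big)\wedge(x=u\to\alpha)\wedge(x=v\to\neg\alpha)\Big)$$
says that some nonconstant two-colouring is constant along edges. So it defines the disconnected graphs.

Suppose a POC[FO]-sentence $C\theta$ does the same on finite graphs. Let $\theta$ have $k$ free first-order variables and quantifier rank $r$. Choose $n\ge3$ with $n>(k+r)(2^r+1)$. Let $\mathfrak A$ consist of two disjoint $n$-cycles, and let $\mathfrak B$ be one of them. It suffices to check the hypothesis of (R), since then $C\theta$ holds in the connected graph $\mathfrak B$, a contradiction.

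We give the standard first-order game argument. Orient the cycles and write $a+d$ for the point $d$ steps after $a$. Call tuples $\bar a$ in $\mathfrak A$ and $\bar b$ in $\mathfrak B$ *$j$-alike* if
$$a_p=a_q+d\iff b_p=b_q+d\qquad\text{for all }p,q\text{ and all }|d|\le2^j .$$
Suppose they are $(j+1)$-alike and have length less than $k+r$, where $j<r$.

- Answer a move $a_p+d$, with $|d|\le 2^j$, by $b_p+d$.
- Answer any other move in $\mathfrak A$ by a point at distance more than $2^j$ from every $b_p$. Such a point exists by the choice of $n$.

Treat moves in $\mathfrak B$ symmetrically. The extended tuples are $j$-alike. Every $k$-tuple from $B$ is $r$-alike to itself, and $0$-alike tuples satisfy the same atomic formulas. Thus Duplicator wins the $r$-round game starting from the same tuple on both sides. For any values of its Boolean variables, $\theta$ therefore has the same truth value in both graphs.

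**BD ≰ FO(POC), and hence BBD < BD.** Work in the empty vocabulary. The familiar D-sentence (cf. [9])
$$\forall x\exists y\forall x'\exists y'\big({=}(x',y')\wedge x\ne y\wedge(x'=x\to y'=y)\wedge(x'=y\to y'=x)\big)$$
asserts that there is an involution without fixed points. By (b), BD therefore defines even cardinality on finite sets. The following claim shows that FO(POC) does not, since it makes each FO(POC)-sentence eventually true or eventually false.

*Claim. On all sufficiently large finite sets, each FO(POC)-formula is equivalent to a quantifier-free formula (possibly $\top$ or $\bot$) with no new free variables.*

Use induction. Literals and Boolean operations are trivial. The quantifier $\forall x$ is a one-row connective with an unused Boolean variable, and $\exists x$ is its dual. So it suffices to treat $C\theta$, and by induction we may take $\theta$ quantifier-free.

The *type* of an assignment to the free variables of $C\theta$ consists of its equality pattern and its Boolean values. There are finitely many types. By isomorphism invariance, the truth of $C\theta$ depends only on the type and the size of the set. By (R), if $C\theta$ is false for a type at one size, it is false for that type at every larger size. So for each type its truth value is eventually constant. Take the disjunction of the quantifier-free descriptions of the types for which it is eventually true. This proves the claim and the Theorem. ∎

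The claim is an elementary, probability-free case of the quantifier elimination used for zero-one laws with generalized quantifiers; compare [3, 5].

## 6. The convention on bound variables

For BD, RBD and ∀-BD, renaming bound variables preserves membership. It also preserves meaning, by Lemma 1, whose proof does not use the convention. Renaming is likewise harmless for D and for the classical logics.

For BBD, boundedness must be tested *after* bound variables have been renamed apart. This makes no difference unless a variable is requantified inside its own scope. The proof in [1] starts by passing to such renamed sentences (Lemma 5.2 there), but its definition of BBD does not explicitly exclude requantification.

If boundedness were tested on variable names alone, the Theorem would be false. To see this, take any BD-sentence and replace each atom ${=}(\bar x,\alpha)$ by
$$\forall\bar u\ {=}(\bar u\bar x,\alpha),$$
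where $\bar u$ lists all first-order variables of the sentence that are not in $\bar x$. This formula holds in the same teams as the atom. Every atom now names every first-order variable, so the new sentence passes the test on names. That reading would give BBD ≡ BD. The convention is therefore needed for the statement itself.
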